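# Evolving Threshold Secret Sharing with a Leading Constant Independent of the Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an evolving $k$-threshold scheme, a dealer hands out shares to an unbounded sequence of parties. Any $k$ parties can recover the secret, and fewer learn nothing. For general $k$ the best published schemes give about $(k-1)\log t$ bits to the $t$th party, whereas the known lower bound is about $\log t$. It has been open whether the leading term must grow with $k$.

We show that it need not. For every $k$ and every $\epsilon>0$ we give a scheme for $\ell$-bit secrets, with perfect correctness and perfect privacy, whose $t$th share has at most $(4+\epsilon)\log t+O_{k,\epsilon}(\ell+\log\log t)$ bits. The leading term is thus within a factor $4+\epsilon$ of optimal for every threshold. Our scheme is a mixture of designs that always decode correctly but leak information. We choose the mixture so that the leaks cancel exactly.

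## I. Introduction

Shamir's scheme [1] shares a short secret among $n$ parties using about $\log n$ bits per party, whatever the threshold. However, its field is chosen according to $n$. Komargodski, Naor and Yogev [2] introduced *evolving* schemes, in which no bound on $n$ is known and old shares are never updated. For threshold $k$ they achieved shares of $(k-1)\log t+o(\log t)$ bits for the $t$th party, and they showed that this is optimal for $k=2$. Thus not knowing $n$ appears to cost a factor of $k-1$. The question of whether this dependence on $k$ can be avoided is recorded, for instance, in [3].

In this work we replace the factor $k-1$ by $4+\epsilon$. As in [2], the problem reduces to sharing $k$ short secrets, with thresholds $1,\dots,k$, among a known number $n$ of parties. Sharing them separately costs $\log n$ bits for each threshold above one. We share all of them with about $4\log n$ bits.

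The main idea is to start from a scheme that never decodes wrongly but occasionally reveals too much. We then *plant* each revealing view under the other secrets as well, so that seeing it is no longer informative. Larger coalitions detect the planting and still decode correctly. Planting creates new leaks, but these are smaller in a suitable norm, so the process converges.

Section II fixes one share format and one decoder for all our designs. Section III states a combinatorial lemma. In Section IV we construct the imperfect designs and bound their leakage. In Section V we combine them into a perfect scheme for $n$ parties (Theorem 2), and derive the evolving scheme (Theorem 3).

### A. Related work

For $k=2$, the share lengths $L_t$ must satisfy Kraft's inequality $\sum_t2^{-L_t}\le1$ [2]. Conditioning on the first $k-2$ shares shows that, for every $k\ge2$, infinitely many $t$ have $L_t\ge\log t$.

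Cheng *et al.* [4] gave an algebraic scheme that improves the lower-order terms of [2] and keeps the constant $k-1$. For $k=3$, D'Arco, De Prisco and De Santis [5] proposed a scheme with constant $4/3$. Cheng, Cao and Lin [3] repaired a flaw in its privacy and reached the constant $1$. Beimel and Othman [6] obtained $O(\log k\log t)$ bits when privacy is required only up to about $k/2$ parties. We know of no published constant below $k-1$ for an exact threshold $k\ge4$. Our constant is below $k-1$ for every $k\ge6$.

We use the division into generations from [2], a tree form of their prefix-code scheme, and the tournaments of Erdős [7]. Mixing in corrections to make approximate marginals exact is an idea of Alon, Goldreich and Mansour [8]; see [9] for the setting of indistinguishability. Those corrections do not preserve zero-error decoding, and they lose a factor $n^{\Theta(k)}$ in the error. Our initial error is only inverse polylogarithmic in $n$, so we cannot afford that loss.

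## II. Notation and definitions

### A. Sharing model

An *evolving $k$-threshold scheme* generates from a secret a random sequence of shares, one at a time. Any $k$ shares determine the secret with probability one. The joint law of any $k-1$ shares does not depend on the secret. Share sizes are worst-case lengths, and logarithms are binary unless a base is shown.

Let $G=\{0,1\}^\ell$. A *multi-threshold scheme* shares a vector $s\in G^k$ among $n$ parties so that:

- for $1\le m\le k$, any $m$ shares determine $s_m$;
- for $0\le m<k$, the law of any $m$ shares depends only on $s_{\le m}=(s_1,\dots,s_m)$.

For a signed measure $\mu$ on a finite product set, $\mu_{[m]}$ denotes its marginal on the first $m$ coordinates. In particular $\mu_{[0]}$ is its total mass. We write $\mathrm{Sym}\,\mu$ for the average of $\mu$ over all permutations of the coordinates. We call $\mu$ *balanced* if summing out any one coordinate gives zero. This condition is vacuous when there are no coordinates.

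### B. Parameters

Fix $k\ge2$, $\epsilon>0$ and $n\ge2k$. Choose $\eta\in(0,1/4]$ so that $\lambda=(1-2\eta)/4$ is at least $1/(4+\epsilon)$. Set
$$h=\lceil 2k(k+2)^2/\eta\rceil,\qquad v=\lceil h/\eta\rceil,\qquad \sigma=2v+h+1 .$$
Then
$$2\lambda\sigma\le v-2\eta v+(h+1)/2\le v. \tag{1}$$

Let $\mathbb F$ be the field with $q=2^b$ elements, where $b$ is fixed below. Let $\mathbb K$ be its extension of degree $v+h+1$, identified with $\mathbb F^{v+h+1}$. We regard $\{0,\dots,k\}$ as a subset of $\mathbb F$, and $G$ as a subset of $\mathbb K$. Put
$$L=\log_q n,\qquad X=L/\lambda+2h+2+k\sigma,\qquad D=\lceil X\rceil+2h+k\sigma .$$
The letter $C$ denotes constants that depend only on $k$. Constants in $O(\cdot)$ may depend on $k$ and $\epsilon$.

We fix a finite tournament in which, for every set of at most $k^2+2^k$ vertices, some vertex outside the set beats all its members. A large random tournament has this property [7]. We call its vertices *priorities*.

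### C. Share model

*1) Shares.* A share consists of a *name* in $[M]\times\{0,\dots,k\}$, a *tag* in $\mathbb F$, and an array of $D$ *cells* in $\mathbb F$. Here $M>k$ depends only on $k$ and is chosen in Lemma 3. The set of all shares is $\Sigma$.

The array is used from both ends.

- From the left, cells $2r-1$ and $2r$ form *level* $r$. They hold an *address digit* $\alpha_r$ and a symbol $\beta_r$.
- From the right, consecutive blocks of $\sigma$ cells form *slots* $1,2,\dots$. A slot holds a *nonce* $y\in\mathbb F^v$ and a *value* in $\mathbb K$.

Suppose two shares have the same name and their address digits first differ at level $r$. Their *hint* is $(\beta_r-\beta'_r)/(\alpha_r-\alpha'_r)$. Other pairs have no hint. The *tags of a tuple* of shares are the tags of its members together with the hints of its pairs.

*2) Tags.* Through a fixed surjection, each element of $\mathbb F$ is read as a triple consisting of a priority, a list of at most $k$ elements of $G$, and a *directory*. We identify each triple with one of its preimages.

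A directory has at most $2k$ entries. An entry specifies a name and the values of at most $k$ bit positions of the array, and a share *matches* the entry if it agrees with these. The entry also lists a number $a\in\{0,\dots,k\}$, an offset $r\le D$, and a slot for each of some thresholds in $[k]$.

There are at most $2^{k\ell}(bD)^{C}$ triples, and $bD=O(\log n+b)$. Hence we can choose $b=O(\ell+\log\log n)$ so that the surjection exists and $q\ge|G|^k$. We also take $q$ larger than a sufficiently large function of $k$ and $\eta$, and use this without further comment. A share then has
$$(4+\epsilon)\log n+O(\ell+\log\log n) \tag{2}$$
bits or fewer.

*3) Decoder.* Given $m\le k$ shares, the decoder proceeds as follows. It fails if a step is undefined.

- Among the tags of the tuple, it finds the priority that beats every other priority present. Of the tags with this priority it takes one with the longest list, breaking ties in a fixed way.
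- If this list has at least $m$ entries, it outputs the $m$th.
- Otherwise it looks up each share in that tag's directory, obtaining $a$, $r$ and the slot for threshold $m$. If the slot has nonce $y$, the share's *point* is $(a,\alpha_{r+1},\dots,\alpha_{r+h},y)\in\mathbb K$. The decoder interpolates a polynomial of degree less than $m$ through the $m$ points and slot values, and outputs its coefficient of degree $m-1$.

## III. A cancellation lemma

We will need to alter the view of $i$ parties without altering the view of fewer. The following form of inclusion–exclusion does this. Consider words of length $i$ whose letters are the symbol $*$ and the proper subsets of $[i]$.

**Lemma 1.** *For every $i\ge0$ there is a balanced integer-valued function $z$ on these words such that $z(*,\dots,*)=1$ and every word $\theta$ with $z(\theta)\ne0$ has the following properties.*

1. *The sets that occur in $\theta$ form a chain under inclusion.*
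2. *Each of these sets contains every position at which $\theta$ has a $*$.*
3. *A set $J$ occurs only at positions outside $J$.*

**Proof:** See Appendix A. $\square$

**Note:** Since $z$ depends only on $i$, we have $\|z\|_1\le C$ for $i<k$.

## IV. Imperfect designs

In this section we construct designs on which the decoder never errs, but whose privacy is imperfect. We first describe the simplest one informally. It is a special case of the design in Section IV-C.

### A. Basic design

Give the parties distinct random addresses of about $L+h$ digits. For each threshold $c$, give each party a Shamir share of $s_c$. The evaluation point consists of the first $h$ digits of its address and a fresh nonce. Interpolation can fail only if two parties agree in these $h$ digits, and we arrange for the hint of any such pair to contain all of $s$. Decoding is then always correct, and a given coalition learns too much with probability $O(q^{-h})$.

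Two parties agree in $d$ random digits with probability about $q^{-d}$. To reproduce their view we fix about $2d$ cells in each of the two shares. If a fixed cell is charged a factor $q^\lambda$, the total charge $q^{4\lambda d}$ is affordable because $\lambda<1/4$. This is the source of our constant.

### B. Templates

A template describes the view of a small coalition. It is built from *seats*, one per party. A seat specifies:

- a name and a tag;
- the contents of the first $r\ge0$ levels, called the *stem*;
- the contents of a set $\Phi$ of slots, which are called *pinned*;
- for each of some thresholds $c\in[k]$, a *link* to $c$, consisting of a slot, a *group number* $g\in\{0,\dots,k\}$ and an *offset* $o\in\{0,\dots,r\}$.

The *loss* of the seat is $x=2r+\sigma|\Phi|$, and its *weight* is $w=\min(n,q^{\lambda x})$. Two seats are *$c$-partners* if both are linked to $c$ with the same group number.

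A *template* $\pi$ of size $i<k$ consists of $i$ seats and constants $e_1,\dots,e_k\in G$, subject to three conditions.

- **(T1)** Any two seats have different names, or have different address digits at a level that belongs to both stems.
- **(T2)** Any two $c$-partners have the same name, the same offset $o$ for $c$, and the same first $o$ address digits.
- **(T3)** In each seat, the pinned and linked slots are distinct and have numbers at most $|\Phi|+k$. If the seat has partners for exactly $u$ thresholds, then $x+\sigma u\le X$.

The weight $w(\pi)$ is the product of the weights of the seats.

A template defines a law on $\Sigma^i$, also denoted $\pi$. First, all unspecified cells are filled uniformly and independently. Next, for each $c$ we independently draw a uniform polynomial $f_c$ over $\mathbb K$ of degree less than $c$, subject to its coefficient of degree $c-1$ being $e_c$. Finally, in each slot linked to $c$, with nonce $y$, the value is replaced by
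$$f_c(g,\alpha_{o+1},\dots,\alpha_{o+h},y). \tag{3}$$
By (T3), the first $r+h$ levels do not overlap the slots in use. By (T1), the tags of the resulting tuple are not random. We call them the tags of $\pi$. There are at most $k^2$ of them.

For a set $I$ of seats, let $\pi^I$ be obtained by keeping only these seats and deleting their links to thresholds above $|I|$. Let $p$ be a list of at least $i$ elements of $G$. We call $\pi$ *$p$-valid* if, for every nonempty $I$, the decoder outputs $p_{|I|}$ with probability one under $\pi^I$. For a signed measure $R$ on $\Sigma^i$ define
$$\|R\|_p=\min\Big\{\sum_\pi|\psi_\pi|\,w(\pi)\;:\;R=\sum_\pi\psi_\pi\,\pi,\ \text{each $\pi$ is $p$-valid}\Big\},$$
with value $\infty$ if there is no such representation. This norm depends only on $p_{\le i}$ and dominates the $\ell_1$ norm. It does not increase when coordinates are permuted or summed out.

A template of size $i$ is *reduced* if it has no link to a threshold above $i$.

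**Lemma 2.** *Every $p$-valid template $\pi$ equals a combination $\sum\psi_{\pi'}\pi'$ of reduced $p$-valid templates with $\sum|\psi_{\pi'}|\,w(\pi')\le C\,w(\pi)$.*

**Proof:** It suffices to remove the links to one threshold $c>i$, and then to repeat. Call two $c$-partners *close* if their address digits first differ at a level above $o+h$. By (T1), closeness is determined by the template. By (T2), two points in (3) coincide exactly when the seats are close and their nonces are equal.

Let $H$ be the random graph of close pairs with equal nonces. Since $i\le c-1$, the values of $f_c$ at the distinct points are independent and uniform. So the slots linked to $c$ are independent of all other cells. Their nonces are uniform, and their values are uniform subject to being equal along $H$. For a fixed graph $H_0$,
$$\mathbf 1[H=H_0]=\sum_{H_1\supseteq H_0}(-1)^{|H_1\setminus H_0|}\,\mathbf 1[\text{the nonces agree along }H_1],$$
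where $H_1$ ranges over sets of close pairs. This writes $\pi$ as a signed sum of at most $3^{k^2}$ nonnegative measures, indexed by $(H_0,H_1)$. In the term $(H_0,H_1)$, the nonces agree along $H_1$ and the values are uniform subject to agreeing along $H_0$.

Suppose a spanning forest of $H_1$ has $u$ edges. Then the term has mass $q^{-vu}$, and $H_1$ touches at most $2u$ seats. Condition on the slots linked to $c$ in these seats. The slots linked to $c$ in the other seats remain uniform and independent. The term is therefore $q^{-vu}$ times a mixture of templates with no link to $c$ and at most $2u$ newly pinned slots. By (1), their weights are at most $q^{2u\lambda\sigma}w(\pi)\le q^{vu}w(\pi)$.

A slot is pinned only in a seat that had a $c$-partner, so (T3) is preserved. For each new template $\pi'$ and each $I$, the support of $\pi'^I$ lies in that of $\pi^I$. Hence validity is preserved too. $\square$

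### C. Planted designs

We now turn each seat of a template into a set of parties. Heavier seats get smaller sets.

Let $j\in[k]$ and $p\in G^{j-1}$. A *$(j,p)$-design* is specified by the following data.

- A reduced $p$-valid template $\pi$ of size $i<j$. Seat $a$ has stem length $r_a$, loss $x_a$ and weight $w_a$.
- Positive integers $n_0,\dots,n_i$ with sum $n$, such that $n_aw_a\le n$ for $a\in[i]$.
- A priority $\tau$ that beats the priorities of all tags of $\pi$.
- A name not used in $\pi$, and a directory $\mathsf{dir}$.

We add a seat $0$ with the unused name and the tag $(\tau,p,\mathsf{dir})$. It has no stem, pins or links, so $r_0=x_0=0$ and $w_0=1$. We then give each seat $a\in\{0,\dots,i\}$ *new links* to the thresholds $j,\dots,k$. These have group number $a$ and offset $r_a$, and occupy the lowest unused slots. We require that any share with the name and stem of seat $a$ match exactly one entry of $\mathsf{dir}$, and that this entry list $a$, $r_a$ and the slots of the new links.

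**PD$(j,p)$ (Planted Design).** A secret $s\in G^k$ that begins with $p$ is dealt as follows.

- The parties are split uniformly at random into *parts* $0,\dots,i$ of sizes $n_0,\dots,n_i$. Each member of part $a$ copies the name, tag, stem and pinned slots of seat $a$.
- Let $d_a=h+\lceil\log_qn_a\rceil$. The members of part $a$ receive uniformly random distinct *strings* $(u_1,\dots,u_{d_a})\in\mathbb F^{d_a}$. For $d\le d_a$, level $r_a+d$ is set to
$$\alpha_{r_a+d}=u_d,\qquad\beta_{r_a+d}=\rho(a,u_1,\dots,u_{d-1})+T_d\,u_d .$$
The pads $\rho(\cdot)\in\mathbb F$ are uniform and independent. The element $T_d$ is the *short tag* $(\tau,p,\mathsf{dir})$ if $d\le h$, and the *long tag* $(\tau,s,\mathsf{dir})$ if $d>h$.
- The remaining cells are filled uniformly. The values in all linked slots are then set by (3), using one polynomial $f_c$ for all parties. For $c\le i$ the constant $e_c$ is that of $\pi$, and for $c\ge j$ it is $s_c$.

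We check that this fits in the array. If $n_a\ge2$, then $w_a<n$. Hence $x_a\le L/\lambda$ and $\log_qn_a\le L-\lambda x_a$, which gives
$$x_a+2d_a\le2L+(1-2\lambda)x_a+2h+2\le X-k\sigma. \tag{4}$$
If $n_a=1$, then $x_a+2d_a\le X+2h$ by (T3). A seat has at most $k$ links in all, so its slots still have numbers at most $|\Phi|+k$. In both cases $x_a+2d_a+k\sigma\le D$, so the levels and slots in use are disjoint.

For a design $\gamma$, let $\gamma(s)$ denote the law of the $n$ shares. It is symmetric in the parties. There are finitely many designs, and the basic design is the case $j=1$, $i=0$.

**Theorem 1.** *Let $\gamma$ be a $(j,p)$-design with template $\pi$ of size $i$, and let $s$ and $s'$ begin with $p$.*

*(a) For $1\le m\le k$, any $m$ shares dealt by $\gamma(s)$ decode to $s_m$. This remains true if their slots linked to thresholds above $m$ are changed arbitrarily.*

*(b) Conditioned on parties $1,\dots,i$ lying in parts $1,\dots,i$ respectively, their shares have law $\pi$.*

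*(c) For $0\le m<k$ we have $\|\gamma(s)_{[m]}\|_s\le q^{k+1}$.*

*(d) If $j-1\le m<k$ and $s_{\le m}=s'_{\le m}$, then $\|\gamma(s)_{[m]}-\gamma(s')_{[m]}\|_s\le q^{k+1-\eta h}$.*

**Proof:** (a) Suppose first that the $m$ parties lie in distinct parts, forming a set $I\subseteq[i]$. Even after the permitted changes, their shares lie in the support of $\pi^I$. They therefore decode to $p_m=s_m$.

Otherwise the coalition has a member of part $0$, or two members of one part. So the short or the long tag is among its tags. All its other tags are tags of $\pi$, and hence the decoder selects $\tau$. If $m<j$, or if the long tag is present, the decoder reads $s_m$ from the list. In the remaining case, members of the same part differ within the first $h$ digits of their strings. The $m$ points for threshold $m$ are then distinct, and interpolation gives $s_m$. None of these steps is affected by the changed slots.

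(b) For one member of each part, the new levels are uniform and independent. For each $c\ge j$ there are $i<c$ distinct points, so the newly linked slots are uniform and independent too. Everything else is generated as in $\pi$.

(c) *Decomposition into templates.* Condition on the part $a(t)$ of each party $t\in[m]$. If no other party of $[m]$ lies in the part of $t$, let $\kappa_t=0$. Otherwise, let $\kappa_t-1$ be the length of the longest prefix that the string of $t$ has in common with the string of another such party. Since the strings are distinct, $\kappa_t\le d_{a(t)}$. Condition further on all $\kappa_t$ and on the first $\kappa_t$ new levels of each party $t$.

The conditioned digits already force the strings to be distinct, so the later digits are uniform and independent. Each later symbol $\beta$ uses a pad that no other party of $[m]$ uses. Hence the conditional law is that of a template $\pi'$. Its $t$th seat is seat $a(t)$, with the new links included and the stem extended by $\kappa_t$ levels.

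Conditions (T1) and (T2) hold by construction. If $n_{a(t)}\ge2$, then (T3) follows from (4). If $n_{a(t)}=1$, the loss is unchanged, the new links have no partners, and an old link has a partner only if it had one in $\pi$. So (T3) holds in this case as well. By (a), $\pi'$ is $s$-valid. Moreover,
$$w(\pi')\le q^{2\lambda\sum_t\kappa_t}\prod_tw_{a(t)} .$$

*Expected weight.* There are at most $k^k$ assignments $a(\cdot)$. Each has probability at most $\prod_t(2n_{a(t)}/n)$, because $n\ge2k$. Since $n_aw_a\le n$,
$$\sum_{a(\cdot)}\Pr[a(\cdot)]\prod_tw_{a(t)}\le C. \tag{5}$$

Fix an assignment. Let $\nu_t$ be the length of the longest prefix that the string of $t$ has in common with that of an *earlier* party in its part, or $0$ if there is none. Put $\nu=\sum_t\nu_t$. For each $d\ge1$, the number of parties that share their first $d$ digits with another member of their part is at most twice the number that share them with an earlier member. Summing over $d$ gives $\sum_t\kappa_t\le k+2\nu$. Therefore
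$$q^{2\lambda\sum_t\kappa_t}\le q^{k}\,q^{(1-2\eta)\nu}. \tag{6}$$
Given the earlier strings, $\Pr[\nu_t\ge d]\le2kq^{-d}$. As $q^\eta\ge2$, the conditional expectation of $q^{(1-\eta)\nu_t}$ is at most $\sum_{d\ge0}2kq^{-\eta d}\le4k$. Hence
$$\mathbb E\,q^{(1-\eta)\nu}\le(4k)^k. \tag{7}$$
By (5)–(7), the expected weight of $\pi'$ is at most $Cq^k\le q^{k+1}$.

(d) Let $\mathcal B$ be the event that some $\kappa_t$ exceeds $h$. Outside $\mathcal B$, the conditioned levels involve only the short tag, so the conditioning data have the same probabilities under $s$ and $s'$. The two resulting templates differ only in constants $e_c$ with $c>m\ge j-1$. For such $c$ the $m$ points are distinct, so the values of $f_c$ are uniform whatever $e_c$ is. Thus the contributions from outside $\mathcal B$ cancel.

On $\mathcal B$ we have $\nu\ge h$, so $q^{(1-2\eta)\nu}\le q^{-\eta h}q^{(1-\eta)\nu}$. By (5)–(7), this event contributes norm at most $Cq^{k-\eta h}$ for each of the two secrets. The norms for $s$ and $s'$ coincide on $\Sigma^m$, and the claim follows. $\square$

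## V. Perfect designs

We first show that any leak of finite norm can be reproduced exactly by a signed combination of planted designs. We then use these combinations as corrections.

### A. Exact correction

In this subsection we fix $j\in[k]$ and $s\in G^k$, and put $p=s_{\le j-1}$. Sums over $\gamma$ range over $(j,p)$-designs.

**Lemma 3.** *Let $i<j$, and let $R$ be a symmetric balanced measure on $\Sigma^i$ with $\|R\|_p<\infty$. Then there are reals $\phi_\gamma$ such that*
$$R=\sum_\gamma\phi_\gamma\,\gamma(s)_{[i]}\qquad\text{and}\qquad\sum_\gamma|\phi_\gamma|\le C\|R\|_p .$$

**Proof:** *Stand-ins.* Fix $\xi\in[M]$. Given a tuple in $\Sigma^i$, we make two choices for each $J\subsetneq[i]$, by induction on $|J|$.

- Let $\xi_J=\xi$ if no share indexed by $J$ has a name beginning with $\xi$. Otherwise let $\xi_J$ be the least element of $[M]$ that begins none of these names.
- Let $\tau_J$ be the first priority, in a fixed order, that beats all $\tau_{J'}$ with $J'\subsetneq J$ and the priorities of all tags of the subtuple indexed by $J$.

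Both choices depend only on the shares indexed by $J$. For $a\notin J$, the *stand-in* $(J,a)$ is the seat with name $(\xi_J,a)$ and tag $(\tau_J,p,\emptyset)$, and with no stem, pins or links.

Let $\theta$ be a word in the support of the function $z$ of Lemma 1. Consider the random map on $\Sigma^i$ that keeps share $a$ if $\theta_a=*$, and replaces it by a fresh sample of the stand-in $(J,a)$ if $\theta_a=J$. Let $K_\theta$ be the induced linear map on measures, and put $Z_\xi=\sum_\theta z(\theta)K_\theta$.

Since $z$ is balanced, so is every measure in the image of $Z_\xi$. Suppose $\theta\ne(*,\dots,*)$, and let $J$ be the largest set in $\theta$. By Lemma 1, $K_\theta R$ is a linear function of the marginal of $R$ on $J$, and that marginal is zero. Hence
$$Z_\xi R=R. \tag{8}$$

Now let $\pi$ be a reduced $p$-valid template. Its names and tags are not random, so neither are the stand-ins. The name of each stand-in in $\theta$ differs from the names of all other seats that $\theta$ produces. Thus $K_\theta\pi$ is a reduced template, and none of its seats is heavier than the corresponding seat of $\pi$.

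This template is also $p$-valid. A set of seats without stand-ins decodes as in $\pi$. In any other set of seats, take a stand-in $(J,a)$ with $J$ largest. By Lemma 1, $\tau_J$ beats every other priority present, so the decoder reads its answer from $p$.

*Realizing one template.* Call $\xi$ *good* for $\pi$ if it begins no name in $\pi$. In that case every $\xi_J$ equals $\xi$. We build a design $\gamma_\theta$ on each template $K_\theta\pi$, and we choose all other data independently of $\theta$:

- For $a\in[i]$ let $n_a=\max(1,\lfloor n/(kw_a)\rfloor)$, where $w_a$ is the weight of seat $a$ in $\pi$. Then $n/(2kw_a)\le n_a\le n/w_a$ and $n_a\le n/k$, so $n_0\ge1$.
- Seat $0$ has the name $(\xi,0)$.
- The priority $\tau$ beats all $\tau_J$ and the priorities of all tags of $\pi$.
- The directory has one entry for each of the names $(\xi,0),\dots,(\xi,i)$, and one for each seat of $\pi$. The entry for a seat of $\pi$ tests its name. For each other seat with that name, it also tests one bit at which the two stems differ. Such a bit exists by (T1).

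To compute $\sum_\theta z(\theta)\gamma_\theta(s)_{[i]}$, condition on the parts of the first $i$ parties. If they miss some part $a\in[i]$, the law of their shares does not depend on $\theta_a$. This contribution vanishes because $z$ is balanced. Otherwise there is one party in each of the parts $1,\dots,i$, and Theorem 1(b) applies. Therefore
$$\sum_\theta z(\theta)\,\gamma_\theta(s)_{[i]}=P\cdot\mathrm{Sym}\,Z_\xi\pi,\qquad P=\frac{i!\,n_1\cdots n_i}{n(n-1)\cdots(n-i+1)}\ge\frac1{(2k)^kw(\pi)} .$$
So $\mathrm{Sym}\,Z_\xi\pi$ is a combination of marginals of designs, with total absolute coefficient at most $Cw(\pi)$.

*Realizing $R$.* By Lemma 2, we can write $R=\sum\psi_\pi\pi$ with reduced $p$-valid templates and $\sum|\psi_\pi|w(\pi)\le C\|R\|_p$. By (8) and symmetry,
$$R=\frac1M\sum_{\xi\in[M]}\sum_\pi\psi_\pi\,\mathrm{Sym}\,Z_\xi\pi .$$
The terms in which $\xi$ is good for $\pi$ are realized with total absolute coefficient at most $C\|R\|_p$.

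The sum $R'$ of the other terms is symmetric and balanced. At most $k$ values of $\xi$ are not good for a given $\pi$, and $\|Z_\xi\pi\|_p\le\|z\|_1w(\pi)$. Hence $\|R'\|_p\le(C/M)\|R\|_p$, where $C$ does not depend on $M$. We fix $M$ so that $C/M\le1/2$, and repeat the argument on $R'$. The coefficients obtained in successive steps are bounded by a geometric series, and their sums are the required $\phi_\gamma$. $\square$

**Lemma 4.** *Let $\Delta$ be a symmetric measure on $\Sigma^{j-1}$ with $\|\Delta\|_p<\infty$. Then there are reals $\phi_\gamma$ such that*
$$\Delta=\sum_\gamma\phi_\gamma\,\gamma(s)_{[j-1]}\qquad\text{and}\qquad\sum_\gamma|\phi_\gamma|\le q^{k(k+2)}\|\Delta\|_p .$$

**Proof:** We build $\zeta=\sum\phi_\gamma\gamma(s)$ in steps $i=0,\dots,j-1$, starting from zero. Before step $i$, assume that $\zeta$ and $\Delta$ have the same marginals on fewer than $i$ coordinates, and that $\sum|\phi_\gamma|\le q^{i(k+2)}\|\Delta\|_p$.

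Then $R=\Delta_{[i]}-\zeta_{[i]}$ is symmetric and balanced. By Theorem 1(c),
$$\|R\|_p\le\big(1+q^{i(k+2)+k+1}\big)\|\Delta\|_p .$$
Add to $\zeta$ the combination that Lemma 3 gives for $R$. The marginals on $i$ coordinates now agree, and the total absolute coefficient is at most $q^{(i+1)(k+2)}\|\Delta\|_p$. $\square$

### B. Multi-threshold design

We maintain, for each $s\in G^k$, a nonnegative combination $\mu^s$ of laws $\gamma(s)$. For a shorter vector $u$, we write $u\mathbf 0$ for $u$ padded with zeros to length $k$. For $j\in[k]$, $p\in G^{j-1}$ and $g\in G$, define the *discrepancy*
$$\Delta(p,g)=\mu^{(p,g)\mathbf 0}_{[j-1]}-\mu^{p\mathbf 0}_{[j-1]} .$$
It is symmetric, and it is zero when $g=0$.

**MT (Multi-Threshold) Scheme**

- Initially, $\mu^s$ is the law of the basic design on $s$.
- At the start of a round, compute all discrepancies. For each $j$, each $p\in G^{j-1}$ and each $g\ne0$, use Lemma 4 to write
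$$-\Delta(p,g)=\sum_\gamma\phi_\gamma\,\gamma\big((p,g)\mathbf 0\big)_{[j-1]} .$$
For every $s$ that begins with $p$, add to $\mu^s$ the nonnegative measure
$$\sum_\gamma\big(|\phi_\gamma|+\phi_\gamma\mathbf 1[s_j=g]\big)\,\gamma(s). \tag{9}$$
- Take the limit over the rounds. To share $s$, sample from $\mu^s$ divided by its total mass.

**Theorem 2.** *For $n\ge2k$, **MT** is a well-defined multi-threshold scheme. Its shares have at most $(4+\epsilon)\log n+O_{k,\epsilon}(\ell+\log\log n)$ bits.*

**Proof:** Let $E_j=\sum\|\Delta(p,g)\|_p$, summed over $p\in G^{j-1}$ and $g\in G$. Initially these sums are finite by Theorem 1(c).

Consider one correction (9), made for $(j,p,g)$, and let $A=\sum_\gamma|\phi_\gamma|\le q^{k(k+2)}\|\Delta(p,g)\|_p$. We bound its effect on a discrepancy $\Delta(p',g')$ with $p'\in G^{j'-1}$.

- Suppose $j'>j$. The two secrets being compared agree in their first $j$ entries, so they receive the same coefficients in (9). By Theorem 1(d), the change has norm at most $2Aq^{k+1-\eta h}$.
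- Suppose $j'=j$. There is no effect unless $p'=p$. The terms $\phi_\gamma\mathbf 1[s_j=g]$ affect only $\Delta(p,g)$, and they cancel its old value exactly. By Theorem 1(d), the terms $|\phi_\gamma|$ contribute norm at most $Aq^{k+1-\eta h}$.
- Suppose $j'<j$. By Theorem 1(c), the change has norm at most $4Aq^{k+1}$.

For each $j'$ there are at most $|G|^k\le q$ discrepancies. Put $B=q^{(k+2)^2}$. Then $B\ge4q\cdot q^{k(k+2)}q^{k+1}$, and $q^{-\eta h}\le B^{-2k}$ by the choice of $h$. So the values after the round satisfy
$$E'_{j'}\le B^{1-2k}\sum_{j\le j'}E_j+B\sum_{j>j'}E_j .$$
Let $\Psi=\sum_jB^{2j}E_j$. In the resulting bound on the new value $\Psi'$, the coefficient of $E_j$ is at most
$$kB+kB^{2j-1}\le B^{2j}/2 .$$
Thus $\Psi'\le\Psi/2$. The coefficients added in a round sum to at most a fixed multiple of $\Psi$. Hence each $\mu^s$ converges to a nonnegative combination of laws $\gamma(s)$, with finite mass at least one. In the limit all discrepancies vanish.

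Fix $0\le m<k$. For every $j>m$, the measures for $s_{\le j}\mathbf 0$ and $s_{\le j-1}\mathbf 0$ have the same marginal on $j-1$ coordinates, and hence on $m$ coordinates. Taking $j=k,k-1,\dots,m+1$ shows that $\mu^s_{[m]}$ depends only on $s_{\le m}$. For $m=0$ this says that all the $\mu^s$ have the same mass, so normalizing preserves these equalities. By symmetry they hold for every set of $m$ parties. This proves privacy.

All designs use the same decoder, so correctness follows from Theorem 1(a). The share size is given by (2). $\square$

### C. Evolving design

We now use generations, as in [2]. We need an *outer* evolving $k$-threshold scheme for $\ell$-bit secrets whose $u$th share has at most $2(k-1)\lfloor\log u\rfloor+\ell$ bits. Such a scheme is given in [4] and recalled in Appendix B.

**ET (Evolving Threshold) Scheme**

- Generation $g\ge0$ consists of the parties $t$ with $2^g\le t<2^{g+1}$.
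- When generation $g$ begins, the dealer generates the outer shares numbered $kg+1,\dots,kg+k$. It pads them to a common length $\ell_g=\ell+O(\log(g+2))$.
- The dealer shares this vector using **MT** with $n=\max(2^g,2k)$ and fresh randomness. It hands the shares to the members of the generation as they arrive.

**Theorem 3.** *For every $k\ge2$, $\ell\ge1$ and $\epsilon>0$, **ET** is an evolving $k$-threshold scheme for $\ell$-bit secrets with perfect correctness and perfect privacy. Its $t$th share has at most*
$$(4+\epsilon)\log t+O_{k,\epsilon}\big(\ell+\log\log(t+3)\big)$$
*bits.*

**Proof:** Consider a coalition with $m_g$ members in generation $g$.

Suppose $\sum_gm_g=k$. By Theorem 2, the coalition recovers the first $m_g$ outer shares of each generation $g$. These are $k$ distinct outer shares, so they determine the secret.

Suppose $\sum_gm_g<k$. Given all the outer shares, the views from different generations are independent. The law of the view from generation $g$ depends only on the first $m_g$ outer shares of that generation. So the whole view is a randomized function of fewer than $k$ outer shares, and its law does not depend on the secret.

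The size bound follows from Theorem 2 with $g=\lfloor\log t\rfloor$ and secrets of length $\ell_g$. $\square$

**Note:** Different generations may use different values of $\epsilon$. If $\epsilon$ tends to zero slowly enough, the shares have at most $(4+o(1))\log t$ bits for fixed $k$ and $\ell$.

### D. Complexity analysis

Fix $k$ and $\epsilon$. Decoding takes time polynomial in the share length.

The dealer need not carry out the limiting process. A design is described by $O(bD)$ bits, and its marginals on fewer than $k$ parties can be computed in time $2^{O(bD)}$. The mixture weights therefore solve a rational linear program of size polynomial in $n$ and $2^\ell$. Theorem 2 shows that this program is feasible. Hence, for fixed $\ell$, the first $t$ shares of **ET** can be dealt in expected time polynomial in $t$.

## VI. Discussion

We have shown that the leading term of the share size in evolving threshold secret sharing need not grow with the threshold. The table compares leading terms for fixed $k$ and $\ell$.

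| Scheme | Threshold | Leading term |
|---|---|---|
| [2], [4] | any $k$ | $(k-1)\log t$ |
| [3] | $k=3$ | $\log t$ |
| [6] | gap from $k/2$ to $k$ | $O(\log k\log t)$ |
| **ET** | any $k$ | $(4+\epsilon)\log t$ |
| Lower bound [2] | any $k\ge2$ | $\log t$ |

The improvement is asymptotic in $t$, and our lower-order term grows quickly with $k$. For general $k$ the optimal constant lies between $1$ and $4$, and we do not determine it. We also do not know whether an absolute constant can be achieved by a linear scheme, or by a dealer that needs only time polynomial in $\log t$ per share.

## Appendix

### A. Proof of Lemma 1

For a letter $x$ and a set $I$ of positions, let $\delta_x^I$ be the indicator of the constant word $x$ on $I$. Define functions $z_I$ on words indexed by $I\subseteq[i]$ by $z_\emptyset=1$ and
$$\delta_*^I=z_I+\sum_{J\subsetneq I}z_J\otimes\delta_J^{I\setminus J}. \tag{10}$$

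We show by induction that $z_I$ is balanced. Sum out a position $a\in I$ in (10). The left side becomes $\delta_*^{I\setminus\{a\}}$. The terms with $a\notin J$ also add up to $\delta_*^{I\setminus\{a\}}$, by (10) for $I\setminus\{a\}$. The terms with $a\in J\subsetneq I$ vanish by the inductive hypothesis. So the term $z_I$ vanishes as well.

Every term of the sum in (10) vanishes on the all-$*$ word, so $z_I(*,\dots,*)=1$. Any other word in the support of $z_I$ consists, for some $J\subsetneq I$, of a word in the support of $z_J$ together with the letter $J$ on $I\setminus J$. By induction, the sets in the former word are proper subsets of $J$, and that word has the three stated properties. Hence the whole word has them too. We take $z=z_{[i]}$. $\square$

### B. The outer scheme

This is the construction of [4]. The Elias $\gamma$ code is prefix-free and gives $u$ a codeword of length $N_u=2\lfloor\log u\rfloor+1$. Read this codeword as a polynomial $x_u\in\mathbb F_2[\omega]$, with its first bit as the constant term. For $u'\ne u$, the difference $x_u-x_{u'}$ is not divisible by $\omega^{N_u}$.

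Read the secret as a polynomial $s\in\mathbb F_2[\omega]$ of degree less than $\ell$. Let
$$f(Y)=sY^{k-1}+\sum_{d=0}^{k-2}r_dY^d,$$
where the $r_d\in\mathbb F_2[[\omega]]$ are uniform and their coefficients are drawn as needed. The $u$th share is $f(x_u)$ modulo $\omega^{(k-1)(N_u-1)+\ell}$.

For a set $U$ of $k$ parties, Lagrange's formula gives
$$s=\sum_{u\in U}\frac{f(x_u)}{\prod_{u'\in U\setminus\{u\}}(x_u-x_{u'})}.$$
The $u$th share determines the $u$th term modulo $\omega^\ell$, so the secret is recovered.

For a set $U$ of $k-1$ parties, adding $(s'-s)\prod_{u\in U}(Y-x_u)$ to $f$ changes the secret to $s'$, translates the $r_d$, and leaves the shares of $U$ unchanged. So the law of these shares does not depend on the secret. $\square$
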